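\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\orb}{\operatorname{Orb}}
\newcommand{\id}{\operatorname{Id}}

\begin{document}

\title{A short proof of the $C^r$-connecting lemma for Lorenz attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $r\in\mathbb{N}_{\geq2}\cup\{\infty\}$, Y.~Shi, X.~Tian and X.~Wang showed that an unstable separatrix of a geometric Lorenz attractor can be connected to any critical element of the attractor by a $C^r$-small perturbation. We give a short, self-contained proof. The two branches of the Poincar\'e map are extended to continuous maps of the whole cross section, and the connection is then found by one application of the intermediate value theorem. No cone field and no estimate on the derivatives of the perturbed return map are needed.
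\end{abstract}

\section{Introduction}

The geometric Lorenz attractor was introduced by J.~Guckenheimer~\cite{G} and V.~Afraimovich--V.~Bykov--L.~Shilnikov~\cite{ABS} as a model for the chaotic solutions found by E.~Lorenz~\cite{L} in 1963. Its structure was described by J.~Guckenheimer and R.~Williams~\cite{GW,W}. It contains a singularity, and much of its dynamics is governed by the two unstable separatrices of this singularity.

It is natural to ask where a small perturbation can send these separatrices. In the $C^1$-topology one has C.~Pugh's closing lemma~\cite{Pu} and S.~Hayashi's connecting lemma~\cite{H}. For $r\geq2$, a $C^r$-small perturbation moves points by much less than the size of its support, so an orbit may cross the support many times before it reaches its target. For Lorenz attractors, the $C^\infty$-density of homoclinic loops goes back to~\cite{ABS}; see the account in~\cite[Section 1]{LT}. Y.~Shi, X.~Tian and X.~Wang~\cite{STW} proved that the target can be any critical element of the attractor. They applied this to the space of ergodic measures, and their results are used further in~\cite{HTWZ}. This paper gives a simpler proof of their connecting lemma.

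Let $M^3$ be a closed smooth Riemannian $3$-manifold and $\mathscr{X}^r(M^3)$ its space of $C^r$ vector fields. The flow of $X$ is written $\phi^X_t$. A \emph{critical element} is a singularity or a periodic point.

\begin{theoremalph}[{\cite[Theorem A]{STW}}]\label{Thm:A}
Let $r\in\mathbb{N}_{\geq2}\cup\{\infty\}$, and let $\Lambda$ be a geometric Lorenz attractor of $X\in\mathscr{X}^r(M^3)$, with singularity $\sigma$. Given $z\in W^u(\sigma)\setminus\{\sigma\}$ and a critical element $p\in\Lambda$, every $C^r$-neighborhood of $X$ contains a vector field $Y$ for which the orbits of $\sigma$ and $p$ are unchanged and
\[
\orb(z,\phi^Y_t)\subset W^u(\sigma,\phi^Y_t)\cap W^s(\orb(p),\phi^Y_t).
\]
\end{theoremalph}

\begin{remark}
(1) As in~\cite{STW}, we use a family $X+sZ$ that pushes orbits to one side in a flow box. The proof in~\cite{STW} regards the $n$-th return of the separatrix as a piecewise smooth curve in $s$. It shows that these curves are tangent to a cone field and expand at a rate above $\sqrt2$, and then counts their discontinuities. Proposition~\ref{Prop:connect} replaces all of this by an order argument. We fix an orbit of the \emph{unperturbed} quotient map that ends at the target, and force the separatrix to use the same sequence of branches. This removes the discontinuities. At a suitable parameter the forced sequence reaches the target, and each of its false steps merely restarts it from its initial point. The part after the last restart is the connecting orbit.

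\medskip
(2) Combining a one-sided push with the intermediate value theorem is an old idea; see M.~Peixoto~\cite{Pe} and L.-S.~Young~\cite{Y}, and~\cite{GS,SW} for pushes along a one-dimensional center bundle. Monotone maps with flat pieces are also a familiar tool in one-dimensional dynamics~\cite{ALM}. Lemma~\ref{Lem:dense} is a version of Williams' $\sqrt2$ argument~\cite{W}. The contribution of this paper is Proposition~\ref{Prop:connect}.

\medskip
(3) We also recover the localization of the perturbation in~\cite[Theorem 3.10]{STW}; see Theorem~\ref{Thm:local}. The statement in~\cite{STW} notes in addition that $Y$ again has a geometric Lorenz attractor. That holds for every vector field near $X$, by the separate openness result~\cite[Proposition 3.8]{STW}, which we neither use nor reprove. Nor do we revisit the applications to ergodic measures.
\end{remark}

\subsection*{Organization of the paper}
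Section~\ref{Sec:pre} recalls the geometric model. In Section~\ref{Sec:map} we solve the connecting problem for the Poincar\'e map, and in Section~\ref{Sec:flow} we deduce Theorem~\ref{Thm:A}.

\section{Preliminary}\label{Sec:pre}

Write $\phi_t=\phi^X_t$. Geometric Lorenz attractors are understood in the sense of Guckenheimer and Williams, with the conventions of~\cite[Definition 2.4 and Remark 2.5]{STW}. We need only the following features of the model.

\begin{itemize}
\item[(L1)] The singularity $\sigma$ is hyperbolic and $\dim W^u(\sigma)=1$. There is a cross section $\Sigma$, identified with $[-1,1]^2$ by $C^1$ coordinates $(x,y)$, which meets every periodic orbit of $\Lambda$. It intersects $W^s_{\rm loc}(\sigma)$ in $l=\{0\}\times[-1,1]$.

\item[(L2)] The Poincar\'e map $P\colon\Sigma\setminus l\to\Sigma$ is $C^1$, has a continuous return time, and is of the form $P(x,y)=(f(x),H(x,y))$, where
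\[
-1<f<1,\qquad f'>\sqrt2,\qquad \sup|\partial H/\partial y|<1.
\]
We call the orbit segment from $w$ to $P(w)$ the \emph{return arc} of $w$.

\item[(L3)] The two unstable separatrices of $\sigma$ first meet $\Sigma$ at
\[
z^+=(-1,y^+)\quad\text{and}\quad z^-=(1,y^-),\qquad |y^\pm|<1.
\]
As $x\to0^\pm$, the return arc of $(x,y)$ follows the forward orbit of $(0,y)$ towards $\sigma$, and then the separatrix from $\sigma$ to $z^\pm$. In particular $P(x,y)\to z^\pm$ uniformly in $y$, and $f(x)\to\mp1$.
\end{itemize}

We put $\pi(x,y)=x$. The change of coordinates $(x,y)\mapsto(-x,-y)$ preserves (L1)--(L3) and exchanges the roles of $z^+$ and $z^-$.

\section{A $C^r$-connecting lemma for geometric Lorenz attractors}

\subsection{Properties of the Poincar\'e map}\label{Sec:map}

The expansion of $f$ is needed only for the following classical fact. Afterwards we use just that both branches of $f$ are increasing.

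\begin{lemma}\label{Lem:dense}
For every $c\in(-1,1)$, the set $E=\bigcup_{n\geq0}f^{-n}(c)$ is dense in $[-1,1]$.
\end{lemma}

\begin{proof}
Since $f'>1$, we have $f((0,1))\supset(-1,0]$ and $f((-1,0))\supset[0,1)$. Hence $\{c\}\cup f^{-1}(c)$ meets both $(-1,0)$ and $(0,1)$.

Call a nonempty open subinterval of $(-1,1)$ a \emph{gap} if it misses $E$. If gaps exist, let $I$ be a longest one, that is, a longest component of $(-1,1)\setminus\overline E$. A gap not containing $0$ is mapped by $f$ onto a gap more than $\sqrt2$ times as long, so $0\in I$. Let $J$ be a component of $I\setminus\{0\}$ with $|J|\geq|I|/2$. The gap $f(J)$ has $-1$ or $1$ as an endpoint. It cannot contain $0$, as it would then contain $(-1,0)$ or $(0,1)$. Thus $f^2(J)$ is a gap of length greater than $2|J|\geq|I|$, a contradiction.
\end{proof}

The next proposition is the main step. If a push to the right can move $z^+$ as far as the start of an orbit of $f$, then a push of at most that size sends $z^+$ to the end of that orbit.

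\begin{proposition}\label{Prop:connect}
Let $h_s\colon\Sigma\to\Sigma$, $s\in[0,\tau]$, be maps such that $h_s(w)$ is continuous in $(s,w)$,
\[
h_0=\id\qquad\text{and}\qquad \pi\circ h_s\geq\pi.
\]
Let $a_0,\dots,a_n$ be a finite orbit of $f$ with $-1\leq a_0\leq\pi(h_\tau(z^+))$. Then for some $s\in[0,\tau]$ and $m\geq0$, the point $(h_s\circ P)^m(h_s(z^+))$ is defined and lies in $\{a_n\}\times[-1,1]$.
\end{proposition}

\begin{proof}
Extend each branch of $P$ to all of $\Sigma$ by a constant:
\[
P_+(x,y)=\begin{cases}z^+,&x\leq0,\\ P(x,y),&x>0,\end{cases}
\qquad
P_-(x,y)=\begin{cases}P(x,y),&x<0,\\ z^-,&x\geq0.\end{cases}
\]
By (L2) and (L3), these maps are continuous, and $\pi\circ P_\pm=f_\pm\circ\pi$ for nondecreasing functions $f_\pm$ on $[-1,1]$. For $k<n$ we have $a_k\neq0$. Let $e_k\in\{+,-\}$ be its sign, so that $a_{k+1}=f_{e_k}(a_k)$. Define
\[
w_0(s)=h_s(z^+),\qquad w_{k+1}(s)=h_s\big(P_{e_k}(w_k(s))\big),\qquad x_k(s)=\pi(w_k(s)).
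\]
These are continuous functions of $s\in[0,\tau]$, and
\begin{equation}\label{Eq:order}
x_{k+1}(s)\geq f_{e_k}(x_k(s)),\quad\text{with equality when }s=0.
\end{equation}
Consider the continuous function
\[
G(s)=\max_{0\leq k\leq n}\big(x_k(s)-a_k\big).
\]
Since $x_0(0)=-1\leq a_0$ and $f_\pm$ are nondecreasing, induction gives $x_k(0)\leq a_k$ for all $k$. So $G(0)\leq0$, while $G(\tau)\geq x_0(\tau)-a_0\geq0$. Fix $s$ with $G(s)=0$, and write $w_k=w_k(s)$ and $x_k=x_k(s)$.

Now $x_k\leq a_k$ for every $k$, with equality for at least one $k$. Equality passes from each index to the next: if $x_k=a_k$ and $k<n$, then~\eqref{Eq:order} gives $x_{k+1}\geq f_{e_k}(a_k)=a_{k+1}$. Therefore $x_n=a_n$.

Let $j\leq n$ be the largest index with $w_j=w_0$, and let $j\leq k<n$.
\begin{itemize}
\item If $a_k<0$, then $x_k\leq a_k<0$.
\item If $a_k>0$, then $x_k>0$. Otherwise $w_{k+1}=h_s(z^+)=w_0$, contrary to the choice of $j$.
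\end{itemize}
In both cases $w_k\notin l$ and $P_{e_k}(w_k)=P(w_k)$. Hence $w_n=(h_s\circ P)^{n-j}(w_0)$, and we take $m=n-j$.
\end{proof}

\subsection{The connecting theorem for vector fields}\label{Sec:flow}

It remains to realize such a family $h_s$ by vector fields. This gives the following more precise form of Theorem~\ref{Thm:A}.

\begin{theorem}[Theorem~\ref{Thm:A} revisited]\label{Thm:local}
Let $X,\sigma,z,p$ be as in Theorem~\ref{Thm:A}, and let $z^*\in\{z^+,z^-\}$ lie on the orbit of $z$. For every $\delta>0$, each $C^r$-neighborhood of $X$ contains a vector field $Y$ such that
\begin{enumerate}
\item $Y=X$ outside $B(z,\delta)\cup B(z^*,\delta)$, and also near $\{\sigma\}\cup\orb(p)$;
\item $\orb(z,\phi^Y_t)\subset W^u(\sigma,\phi^Y_t)\cap W^s(\orb(p),\phi^Y_t)$.
\end{enumerate}
In particular, for $z=z^\pm$ the perturbation takes place in the single ball $B(z,\delta)$.
\end{theorem}

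\begin{proof}
By symmetry, assume $z^*=z^+$. Decrease $\delta$ so that the closures of both balls miss $\{\sigma\}\cup\orb(p)$.

If $p=\sigma$, put $c=0$. Otherwise let $c$ be the $x$-coordinate of a point of $\orb(p)\cap\Sigma$. In that case $c$ is periodic for $f$, so $c\in(-1,1)$, and an iterate of $P$ contracts $\{c\}\times[-1,1]$ into itself by (L2). In both cases the segment $l_p=\{c\}\times[-1,1]$ converges uniformly to $\orb(p)$ under the flow. Hence
\[
L=\orb(p)\cup\phi_{[0,\infty)}(l_p)
\]
is a compact, forward invariant subset of $W^s(\orb(p))$. It contains no point $\phi_t(z^+)$ with $t<0$, because the backward orbit of such a point misses $\Sigma$.

\begin{claim}\label{Clm:family}
There are a $C^\infty$ vector field $Z$ supported in $B(z^+,\delta)\setminus L$, a point $u\in\orb(z^+)$, a number $\tau_0>0$ and a continuous family $h_s\colon\Sigma\to\Sigma$, $s\in[0,\tau_0]$, such that, with $X_s=X+sZ$:
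\begin{itemize}
\item[\rm(a)] $h_0=\id$, $\pi\circ h_s\geq\pi$, and $\pi(h_s(z^+))>-1$ for $s>0$;
\item[\rm(b)] $u\in W^u(\sigma,\phi^{X_s}_t)$, and the forward $X_s$-orbit of $u$ contains $h_s(z^+)$;
\item[\rm(c)] the forward $X_s$-orbit of each $w\in\Sigma\setminus l$ contains $h_s(P(w))$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of the claim]
We first choose a flow box ending at $z^+$. Extend $\Sigma$ and its coordinates, in any $C^1$ way, to a slightly larger compact transversal $\Sigma'$. Take $\theta>0$ so small that $(w,t)\mapsto\phi_t(w)$ embeds $\Sigma'\times[-\theta,\theta]$ and $\phi_{[-\theta,0]}(z^+)\subset B(z^+,\delta)$.

Remove the first and last $\theta$ units of time from every return arc, and let $K$ be the closure of the union of the remaining closed arcs. By (L2) and (L3), taking the closure adds just $\phi_{[\theta,\infty)}(l)$, $\sigma$ and $\phi_{(-\infty,-\theta]}(z^\pm)$. So $z^+\notin K$. Choose a closed square $D\subset\Sigma'\setminus K$ centered at $z^+$, so small that
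\[
D\cap\Sigma=D\cap\{x\geq-1\}\qquad\text{and}\qquad Q:=\phi_{[-\theta,0]}(D)\subset B(z^+,\delta).
\]
A return arc, or the separatrix arc $\phi_{(-\infty,0]}(z^+)$, can meet $D$ only at an endpoint. Consequently:
\begin{itemize}
\item[$(*)$] such an arc meets the interior of $Q$ only if it ends in $D$, and then only during its last $\theta$ units of time.
\end{itemize}

The box $Q$ has $C^1$ coordinates $(x,y,t)$ in which $X=\partial/\partial t$. Put $u=\phi_{-\theta}(z^+)$ and $q=\phi_{-\theta/2}(z^+)$. Take a $C^\infty$ vector field $V$ with $dx(V)>0$ at $q$, and hence near $q$. Let $Z=\rho V$, where $\rho\geq0$ is a $C^\infty$ function with $\rho(q)>0$, supported in the part of $\operatorname{Int}(Q)\setminus L$ where $dx(V)>0$.

Choose $\tau_0>0$ so that $dt(X_s)>0$ on $Q$ for $s\in[0,\tau_0]$. As $Z$ vanishes near $\partial Q$, for $w\in D$ the $X_s$-orbit of $\phi_{-\theta}(w)$ crosses $Q$ and exits at a point $h_s(w)\in D$. This point is continuous in $(s,w)$, and equals $w$ if $s=0$ or if $w$ is near $\partial D$. During the crossing,
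\[
\dot x=s\,\rho\,dx(V)\geq0.
\]
Thus $\pi\circ h_s\geq\pi$, so $h_s$ maps $D\cap\Sigma$ into itself. Extend it by the identity to $\Sigma$. If $s>0$ and $\pi(h_s(z^+))=-1$, then $\rho$ vanishes along the crossing that starts at $u$. That crossing is then an orbit segment of $X$ and passes through $q$, contradicting $\rho(q)>0$. This proves (a).

By $(*)$, the perturbation affects the separatrix arc and the return arcs only in their final crossing of $Q$. This gives (b) and (c).
\end{proof}

Let $0<\tau\leq\tau_0$. By (a) and Lemma~\ref{Lem:dense}, the interval $\big(-1,\pi(h_\tau(z^+))\big)$ contains a point $a_0$ with $f^n(a_0)=c$ for some $n\geq0$. By Proposition~\ref{Prop:connect}, (b) and (c), there is $s\in[0,\tau]$ for which the forward $X_s$-orbit of $u$ meets $l_p$. Since $X_s=X$ on $L$, we obtain
\begin{equation}\label{Eq:connection}
\orb(u,\phi^{X_s}_t)\subset W^u(\sigma,\phi^{X_s}_t)\cap W^s(\orb(p),\phi^{X_s}_t).
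\end{equation}
As $\tau$ was arbitrary, \eqref{Eq:connection} holds for arbitrarily small $s\geq0$.

Finally, we make this orbit pass through $z$ itself. Write $z=\phi^X_T(u)$ and put $z_s=\phi^{X_s}_T(u)$, so that $z_s\to z$ as $s\to0$. In a smooth chart around $z$, set
\[
g_s(v)=v+\chi(v)(z-z_s),
\]
where $\chi$ is a fixed $C^\infty$ bump function, equal to $1$ near $z$ and supported in the chart and in $B(z,\delta)$. For small $s$, this extends by the identity to a diffeomorphism of $M^3$ with $g_s(z_s)=z$, and $g_s\to\id$ in the $C^\infty$-topology as $s\to0$. Since $Z$ is fixed, $(g_s)_*X_s\to X$ in the $C^r$-topology. For a sufficiently small $s$ satisfying~\eqref{Eq:connection}, the vector field $Y=(g_s)_*X_s$ lies in the given neighborhood and has both required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} V.~S.~Afraimovich, V.~V.~Bykov and L.~P.~Shilnikov, The origin and structure of the Lorenz attractor. \emph{Dokl. Akad. Nauk SSSR} \textbf{234} (1977), 336--339.

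\bibitem{ALM} L.~Alsed\`a, J.~Llibre and M.~Misiurewicz, \emph{Combinatorial Dynamics and Entropy in Dimension One}, 2nd ed. World Scientific, 2000.

\bibitem{GS} S.~Gan and Y.~Shi, $C^r$-closing lemma for partially hyperbolic diffeomorphisms with 1D-center bundle. \emph{Adv. Math.} \textbf{407} (2022).

\bibitem{G} J.~Guckenheimer, A strange, strange attractor. In \emph{The Hopf Bifurcation and Its Applications}, Springer, 1976, 368--381.

\bibitem{GW} J.~Guckenheimer and R.~F.~Williams, Structural stability of Lorenz attractors. \emph{Publ. Math. IH\'ES} \textbf{50} (1979), 59--72.

\bibitem{H} S.~Hayashi, Connecting invariant manifolds and the solution of the $C^1$ stability and $\Omega$-stability conjectures for flows. \emph{Ann. of Math.} \textbf{145} (1997), 81--137.

\bibitem{HTWZ} Z.~Huang, X.~Tian, X.~Wang and X.~Zhao, Topological entropy of saturated sets for Lorenz attractors. arXiv:2610.18148.

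\bibitem{LT} D.~Li and D.~Turaev, Persistent heterodimensional cycles in periodic perturbations of Lorenz-like attractors. arXiv:1712.02674.

\bibitem{L} E.~N.~Lorenz, Deterministic nonperiodic flow. \emph{J. Atmos. Sci.} \textbf{20} (1963), 130--141.

\bibitem{Pe} M.~M.~Peixoto, Structural stability on two-dimensional manifolds. \emph{Topology} \textbf{1} (1962), 101--120.

\bibitem{Pu} C.~Pugh, The closing lemma. \emph{Amer. J. Math.} \textbf{89} (1967), 956--1009.

\bibitem{STW} Y.~Shi, X.~Tian and X.~Wang, A $C^r$-connecting lemma for Lorenz attractors and its application on the space of ergodic measures. arXiv:2006.08193.

\bibitem{SW} Y.~Shi and X.~Wang, $C^r$-chain closing lemma for certain partially hyperbolic diffeomorphisms. arXiv:2210.15896.

\bibitem{W} R.~F.~Williams, The structure of Lorenz attractors. \emph{Publ. Math. IH\'ES} \textbf{50} (1979), 73--99.

\bibitem{Y} L.-S.~Young, A closing lemma on the interval. \emph{Invent. Math.} \textbf{54} (1979), 179--187.

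\end{thebibliography}

\end{document}
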